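\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\lo}{\operatorname{lo}}

\title{Complete multipartite graphs are $(2,2)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex and each edge of a graph is given a list of two real weights.
Can we choose the weights so that adjacent vertices receive different sums?
The $(2,2)$-choosability conjecture asserts that this is always possible.
We prove it for all complete multipartite graphs, even when the sums are replaced by
arbitrary strictly increasing functions. More generally, vertex lists of size $t+2$ suffice
for graphs that differ from a complete multipartite graph in at most $t$ edges at each vertex.
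The conjecture for general graphs remains open.
\end{abstract}

\section{Introduction}

Weights placed on the edges of a graph induce a coloring of its vertices, the color of a vertex
being the sum of the incident weights. Karo\'nski, {\L}uczak and Thomason~\cite{klt} conjectured
that the weights $1$, $2$ and $3$ suffice to make this coloring proper whenever the graph has no
isolated edge, and this was proved by Keusch~\cite{keusch}. We are interested in the variant where
the vertices carry weights as well, and all the weights must come from prescribed lists.

Let $G$ be a finite simple graph, and let $E(v)$ denote the set of edges incident with a vertex $v$.
A \emph{total weighting} of $G$ is a function $w:V(G)\cup E(G)\to\mathbb{R}$. It is \emph{proper} if
$$w(u)+\sum_{e\in E(u)}w(e)\neq w(v)+\sum_{e\in E(v)}w(e)$$
for every edge $uv$. We say that $G$ is \emph{$(k,k')$-choosable} if for every assignment $L$ of
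lists of $k$ real numbers to the vertices and $k'$ real numbers to the edges, there exists a proper
total weighting $w$ such that $w(z)\in L(z)$ for all $z\in V(G)\cup E(G)$.

Wong and Zhu~\cite{wz}, and independently Przyby{\l}o and Wo\'zniak~\cite{pw}, conjectured that
every graph is $(2,2)$-choosable. Edge lists of size three are by now well understood.
Every graph is $(2,3)$-choosable~\cite{wz23}, and recently it was shown that every graph without
isolated edges is $(1,3)$-choosable; see Wu and Yang~\cite{wy} and Koutsoutis and Koutsoutis~\cite{kk}.
Much less is known for edge lists of size two. Deng and Qiu~\cite{dq} proved the conjecture under
the assumption that the difference between the two weights is the same in all the lists.
For arbitrary lists, it is not even known whether there is a constant $k$ such that all graphs are
$(k,2)$-choosable.

Complete multipartite graphs are a natural test case, as they include both cliques and dense
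bipartite graphs. Wong, Yang and Zhu~\cite{wyz} proved that such a graph is $(2,2)$-choosable if at most
two of its parts have more than one vertex. Our first result removes this restriction.

\begin{theorem}\label{t:multi}
Every complete multipartite graph is $(2,2)$-choosable.
\end{theorem}

Neither list size can be decreased, since the triangle is neither $(1,2)$-choosable nor
$(2,1)$-choosable. Let us stress that we do not settle the conjecture for all graphs. However, the argument
tolerates both addition and deletion of edges, at the price of longer vertex lists. For graphs $G$ and $K$
on the same vertex set, let $G\triangle K$ be the graph formed by the edges that belong to exactly
one of them.

\begin{theorem}\label{t:edit}
Let $G$ be a graph and let $K$ be a complete multipartite graph with the same vertex set.
If $G\triangle K$ has maximum degree at most $t$, then $G$ is $(t+2,2)$-choosable.
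\end{theorem}

Theorem~\ref{t:multi} is the case $t=0$. The only property of addition that we use is monotonicity,
and so we work in the following setting. A \emph{monotone system} on $G$ consists of a finite non-empty
list $L(z)\subseteq\mathbb{R}$ for each $z\in V(G)\cup E(G)$, and for each vertex $v$ of a function
$$f_v:L(v)\times\prod_{e\in E(v)}L(e)\to\mathbb{R}$$
that is strictly increasing in each variable. For a total weighting $w$ from the lists, we write $f_v(w)$
for the value of $f_v$ at the weights of $v$ and of the edges of $E(v)$. We say that $w$ is a
\emph{solution} if $f_u(w)\neq f_v(w)$ for every edge $uv$ of $G$.

\begin{theorem}\label{t:mono}
Let $G$ be a graph and let $K$ be a complete multipartite graph with the same vertex set.
Every monotone system on $G$ such that $|L(e)|=2$ for all $e\in E(G)$ and
$|L(v)|\ge\deg_{G\triangle K}(v)+2$ for all $v\in V(G)$ has a solution.
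\end{theorem}

Taking each $f_v$ to be the sum of its variables gives Theorem~\ref{t:edit}. We can equally well
take products of positive weights, or let each edge contribute to its two ends with different
positive coefficients. The proof finds a solution using $O(|V(G)|^2)$ evaluations of the functions $f_v$.

We remove the vertices one by one, alternately giving a vertex the largest and the smallest value that is
still attainable. The idea of building a weighting from such extreme choices is due to Wong, Yang and
Zhu~\cite{wyz}, who call it the max-min weighting method. Our contribution is a rule for breaking ties,
which makes the method work for any number of parts of any sizes.
We prove Theorem~\ref{t:mono} in Section~\ref{s:proof}.

\section{Open problems}

The main question is of course the $(2,2)$-choosability conjecture itself.
Theorem~\ref{t:mono} raises the possibility that the arithmetic of the weights is irrelevant to it.

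\begin{problem}
Does every monotone system with all lists of size two have a solution?
\end{problem}

The answer is positive for forests, where we can fix the weights of the edges arbitrarily and then
choose the weights of the vertices greedily.

Complete multipartite graphs are exactly the graphs with no induced subgraph consisting of an edge and an
isolated vertex, and our rule for breaking ties depends on this property. The following larger hereditary
classes seem to be the natural next cases.

\begin{problem}
Are cographs $(2,2)$-choosable? What about graphs with no induced matching of size two?
\end{problem}

\section{Alternating extreme choices}\label{s:proof}

Throughout this section, we fix $G$, $K$, and a monotone system satisfying the assumptions of
Theorem~\ref{t:mono}, and we let $D=G\triangle K$. The word \emph{neighbor} always refers to $G$.
Two distinct vertices are \emph{mates} if they belong to the same part of $K$.

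Let us first describe the partial weightings that we consider. A \emph{state} consists of
\begin{itemize}
\item a set $R\subseteq V(G)$ of \emph{remaining} vertices,
\item a weight $w(z)\in L(z)$ for each vertex $z\notin R$ and for each edge $z$ of $G$ with at
least one end outside of $R$, and
\item for each $v\in R$, a set $J(v)\subseteq L(v)$ with $|J(v)|\ge\deg_{D[R]}(v)+2$.
\end{itemize}
For $u\notin R$, all the variables of $f_u$ have been assigned weights; let $s(u)$ be the resulting value of $f_u$.
For $v\in R$, let $\hi(v)$ be the value of $f_v$ obtained when $v$ gets the weight $\max J(v)$ and each
edge $e$ of $G[R]$ incident with $v$ gets the weight $\max L(e)$. Let $\lo(v)$ be defined in the same way
using minima. Since $|J(v)|\ge 2$, we have
\begin{equation}\label{e:gap}
\lo(v)<\hi(v)\qquad\text{for all $v\in R$.}
\end{equation}

We say that a vertex $v\in R$ is \emph{blocked from below} if it has a neighbor $z\notin R$ with
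$s(z)=\lo(v)$, and \emph{blocked from above} if it has a neighbor $z\notin R$ with $s(z)=\hi(v)$.
A state is \emph{high} if
\begin{itemize}
\item[(H1)] for each $v\in R$ and each neighbor $z\notin R$ of $v$, either $s(z)\le\lo(v)$ or $s(z)>\hi(v)$, and
\item[(H2)] no vertex maximizing $\hi$ over $R$ has a mate in $R$ that is blocked from below.
\end{itemize}
Symmetrically, a state is \emph{low} if
\begin{itemize}
\item[(L1)] for each $v\in R$ and each neighbor $z\notin R$ of $v$, either $s(z)<\lo(v)$ or $s(z)\ge\hi(v)$, and
\item[(L2)] no vertex minimizing $\lo$ over $R$ has a mate in $R$ that is blocked from above.
\end{itemize}
Note that (H2) and (L2) allow the extreme vertex itself to be blocked.

\begin{lemma}\label{l:step}
For every high state with $R\neq\emptyset$, there exist a vertex $u\in R$ and a low state with the set of remaining
vertices $R\setminus\{u\}$, such that the new state retains all previously assigned weights and
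$s(u)\neq s(z)$ for every neighbor $z\notin R$ of $u$. The same holds with ``high'' and ``low'' exchanged.
\end{lemma}
\begin{proof}
Negating all the weights and replacing each $f_v$ by the function $y\mapsto -f_v(-y)$ gives a monotone system
in which the high and the low states are exchanged. Hence, it suffices to prove the first claim.

Let $M=\max_{v\in R}\hi(v)$ and $T=\{v\in R:\hi(v)=M\}$. Let $X$ be the set of vertices of $R$ that have
a mate in $T$. We select $u$ as follows.
\begin{itemize}
\item If $X=\emptyset$, then $u$ is an arbitrary vertex of $T$.
\item Otherwise, choose $x\in X$ with $\lo(x)$ minimum, and let $u\in T$ be a mate of $x$.
\end{itemize}
Let $R'=R\setminus\{u\}$. Set $w(u)=\max J(u)$, and set $w(e)=\max L(e)$ for each edge $e$ of $G$ between $u$
and $R'$. Thus, $s(u)=M$. For $v\in R'$, let
$$J'(v)=\begin{cases}
J(v)\setminus\{\min J(v)\}&\text{if $uv\in E(K)\setminus E(G)$,}\\
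J(v)\setminus\{\max J(v)\}&\text{if $uv\in E(G)\setminus E(K)$,}\\
J(v)&\text{otherwise.}
\end{cases}$$
The set $J(v)$ loses an element only if $uv\in E(D)$, and thus $|J'(v)|\ge\deg_{D[R']}(v)+2$.
Hence, we obtain a state; let $\lo'$ and $\hi'$ be its extreme values.

Consider a vertex $v\in R'$. If $v$ is not a mate of $u$, then either the edge $uv$ received the larger of its two
weights, or $J(v)$ lost its smallest element. If $v$ is a mate of $u$ and is not its neighbor, then nothing changed
at $v$. The last possibility is that $v$ is both a mate and a neighbor of $u$. In that case the edge $uv$ received its larger
weight, which increases $\lo(v)$, while $J(v)$ lost its largest element, which decreases $\hi(v)$. In summary,
\begin{itemize}
\item[(a)] if $v$ is not a mate of $u$, then $\lo'(v)>\lo(v)$ and $\hi'(v)=\hi(v)$;
\item[(b)] if $v$ is a mate of $u$ and $uv\notin E(G)$, then $\lo'(v)=\lo(v)$ and $\hi'(v)=\hi(v)$;
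\item[(c)] if $v$ is a mate of $u$ and $uv\in E(G)$, then $\hi'(v)<\hi(v)$.
\end{itemize}
We need $\lo$ to remain unchanged in case (c) as well. To ensure this, we make the following convention for
the whole section: \emph{the list of each edge of $E(G)\setminus E(K)$ is reduced to one of its
elements before any state is considered.} Any solution of the reduced system is a solution of the original one.
The inequality (\ref{e:gap}) and the statements (a), (b) and (c) remain valid, since they use two distinct edge weights only on
the edges of $E(G)\cap E(K)$. With this convention, we have
\begin{equation}\label{e:mate}
\lo'(v)=\lo(v)\qquad\text{for every mate $v\in R'$ of $u$.}
\end{equation}
In particular, $\lo(v)\le\lo'(v)<\hi'(v)\le\hi(v)$ for all $v\in R'$.

Let $z\notin R$ be a neighbor of $u$. By (H1) and (\ref{e:gap}), either $s(z)\le\lo(u)<M$ or $s(z)>M$.
Therefore, $s(z)\neq s(u)$ as required.

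Next, we verify (L1). Consider $v\in R'$ and a neighbor $z\notin R'$ of $v$. If $z=u$, then
$s(z)=M\ge\hi(v)\ge\hi'(v)$. Hence, suppose that $z\notin R$. We claim that
\begin{equation}\label{e:old}
s(z)<\lo'(v)\quad\text{or}\quad s(z)>\hi'(v).
\end{equation}
This is immediate from (H1) unless $s(z)=\lo(v)$. In that case, $v$ is blocked from below in the original state.
Since $u\in T$, (H2) implies that $v$ is not a mate of $u$, and (a) gives $\lo'(v)>\lo(v)=s(z)$.
This proves (\ref{e:old}), and thus (L1) holds.

Finally, suppose for a contradiction that (L2) fails. Then some vertex $y$ minimizing $\lo'$ over $R'$ has a mate $v\in R'$
that is blocked from above in the new state. By (\ref{e:old}), the neighbor that blocks $v$ must be $u$.
Hence, $uv\in E(G)$ and $\hi'(v)=M$. Since $\hi'(v)\le\hi(v)\le M$, it follows that $v\in T$, and by (c),
$v$ is not a mate of $u$.

The vertex $y$ has the mate $v\in T$, and thus $y\in X$. In particular, $X\neq\emptyset$, so the vertex $x$ is defined
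and $\lo(y)\ge\lo(x)$. Moreover, $y$ lies in the same part of $K$ as $v$, and thus it is not a mate of $u$.
On the other hand, $x$ is a mate of $u$, and in particular $x\in R'$. By (a) and (\ref{e:mate}), we conclude that
$$\lo'(y)>\lo(y)\ge\lo(x)=\lo'(x),$$
which contradicts the choice of $y$. Therefore, the new state is low.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
Reduce the list of each edge of $E(G)\setminus E(K)$ to a single element, according to the convention above.
Consider the state with $R=V(G)$ and $J(v)=L(v)$ for all $v\in V(G)$. No vertex lies outside of $R$,
and thus this state is high. Apply Lemma~\ref{l:step} repeatedly, alternating between high and low states,
until $R=\emptyset$. This gives a total weighting $w$ from the lists, with $f_v(w)=s(v)$ for every vertex $v$.

Let $uz$ be an edge of $G$, where $z$ was removed from $R$ before $u$. The application of Lemma~\ref{l:step}
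that removed $u$ guarantees that $s(u)\neq s(z)$, and neither value changes afterwards.
Hence, $w$ is a solution. Each of the $|V(G)|$ steps only needs the values $\lo(v)$ and $\hi(v)$ for $v\in R$,
which gives the bound on the number of evaluations stated in the introduction.
\end{proof}

\end{document}
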